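\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\q}{\mathsf q}
\newcommand{\g}{\mathsf g}

\begin{document}
\title{Stability and sharp decay rates of contact waves of arbitrary strength for 1-D compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that viscous contact waves of arbitrary strength are asymptotically stable for the one-dimensional Navier-Stokes equations under perturbations of any prescribed size, provided that the wave has a small slope at the initial time. This covers both weak waves and strong waves which have spread sufficiently. For integrable perturbations with non-zero mass, the $L^\infty$ distance to the wave is of exact order $t^{-1/2}$. Under the zero mass condition it is of exact order $t^{-3/4}$, without a logarithmic factor. The lower bound then holds for every perturbation, because the contact wave itself radiates sound. In the proofs, the smallness of the strength is replaced by local energy decay for the sound waves and a duality estimate for the entropy.
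\end{abstract}

\section{Introduction}
In Lagrangian coordinates, a viscous and heat-conducting ideal gas obeys
\begin{equation}\label{NS}
v_t=u_x,\qquad u_t+p_x=\mu\Big(\frac{u_x}v\Big)_x,\qquad
c_v\theta_t+pu_x=\kappa\Big(\frac{\theta_x}v\Big)_x+\mu\frac{u_x^2}v,
\end{equation}
for $x\in\R$, $t>0$. Here $v$, $u$, $\theta$ are the specific volume, velocity and temperature, $p=R\theta/v$ and $c_v=R/(\gamma-1)$. The constants $R,\mu,\kappa$ are positive and $\gamma>1$. The initial data $(v_0,u_0,\theta_0)$ tend to $(v_\pm,0,\theta_\pm)$ as $x\to\pm\infty$, where $R\theta_-/v_-=R\theta_+/v_+=:p_+$. For the Euler equations these states are joined by a contact discontinuity of strength $\delta=|\theta_+-\theta_-|$. For \eqref{NS} the jump spreads into a viscous contact wave.

For systems with artificial viscosity, pointwise estimates around such waves were given in \cite{LX,XZ}. For \eqref{NS}, stability under small perturbations was proved in \cite{HMX,HXY,HLM}. Liu, Wang and Xu \cite{LWX} obtained the $L^\infty$ rate $(1+t)^{-1/2}$ conjectured in \cite{HMX}, and the rate $(1+t)^{-3/4}\ln^{1/2}(2+t)$ under the zero mass condition. Both cases were treated for planar waves in \cite{DHLX}. Large perturbations were allowed in \cite{HW,PSW}, and Li and Liu \cite{LL} recently reached the rate $(1+t)^{-1/2}$ for large integrable perturbations. All these theorems on \eqref{NS} require $\delta$ to be small.

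Less is known for strong waves. Vanishing dissipation limits were studied in \cite{Ma,VW}. The preprint \cite{Z} states a stability result, without rates, for a special profile and perturbations small in $L^2$. However, its Lemma 2.2 asserts that a continuous profile tends to $\theta_\pm$ uniformly on $\R_\pm$, which is possible only if $\delta=0$. The idea of taking a wide profile to accommodate a class of large perturbations was used by Hong; see the account in \cite{LL}.

In this paper we treat arbitrary end states and large perturbations, and we determine the exact decay rates. The obstacle is the term $\iint\Theta_x^2|w|^2$ in the entropy estimate, where $\Theta$ is the temperature of the wave and $w$ is the perturbation. This term has the same parabolic scaling as the dissipation. Widening the wave therefore does not make it small, and the estimate of \cite{HLM} absorbs it only for small $\delta$. We split it into two parts. Sound crosses the layer in a time of order $\sqrt t$, so the acoustic part gains a power of $t$. The entropy part solves an equation of the form $h_t=a(h/\Theta)_{xx}+\cdots$. We estimate it by a weighted form of the duality method of Pierre and Schmitt \cite{PS}, which needs only upper and lower bounds of $\Theta$.

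For the decay rates we use anti-derivatives. Like \cite{LL}, we bound them by normal forms, scalar comparison and an exponential transformation. A strong wave reflects a fixed fraction of the sound, so the coupling between the two acoustic families is no longer a small term. We control it by combining the comparison argument with a weighted $L^2$ estimate in the layer.

We now describe the wave. Replacing $(v,\theta,x,t,\kappa)$ by $(p_+v,R\theta,x/\mu,p_+t/\mu,\kappa/(R\mu))$, we may assume $R=p_+=\mu=1$. Put $c_p=c_v+1=\gamma c_v$ and $a=\kappa/c_p$. For any $\theta_\pm>0$, the equation $\Theta_t=a(\ln\Theta)_{xx}$ has a unique self-similar profile $\hat\Theta$ with $\hat\Theta(\pm\infty)=\theta_\pm$, see \cite{DP}. For $t_0\ge1$ let
\begin{equation}\label{wave}
\tau=t+t_0,\qquad \xi=x/\sqrt\tau,\qquad \Theta=\hat\Theta(\xi),\qquad U=a\Theta_x/\Theta .
\end{equation}
The contact wave is $(\Theta,U,\Theta)$. It satisfies $\Theta_t=U_x$ and $U_t=a(U_x/\Theta)_x$. Since
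$(\ln\hat\Theta)'(\xi)=(\ln\hat\Theta)'(0)\exp\big(-\frac1{2a}\int_0^\xi s\hat\Theta\,ds\big)$,
the profile is monotone and
\begin{equation}\label{gauss}
|\p_t^i\p_x^j(\Theta-\theta_\pm)|\le C_{ij}\,\delta\,\tau^{-i-j/2}e^{-c\xi^2}\qquad(\pm x\ge0).
\end{equation}
The constants depend only on $a$ and on upper and lower bounds of $\theta_\pm$.

Section 2 states the results, and Section 3 proves stability. Sections 4 and 5 give the rates for non-zero and zero initial mass.

\medskip\noindent\textbf{Notations.} $\|\cdot\|_r$ is the norm of $L^r(\R)$, and $\|\cdot\|=\|\cdot\|_2$. We write $O_{L^2}(X)$ for a function whose $L^2$ norm is $O(X)$, and $X\approx Y$ for $cY\le X\le CY$. The letters $\Lambda,\Lambda_j$ denote large constants, chosen where they appear. We use the weights
\[
\chi=\operatorname{sech}\xi,\qquad \omega=\tau^{-1/2}\chi,\qquad W=(\tau+x^2)^{-1}.
\]

\section{Ansatz and the main results}
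Our ansatz is the wave \eqref{wave} itself. Define
\[
w=(\phi,\psi,\zeta)=(v-\Theta,u-U,\theta-\Theta),\qquad y=\ln\frac v\Theta,\qquad z=\ln\frac\theta\Theta .
\]
With $\Phi(s)=e^s-1-s$, the relative entropy is
\[
\eta=\tfrac12\psi^2+\Theta\Phi(y)+c_v\Theta\Phi(z),\qquad \E(t)=\int\eta\,dx .
\]

\begin{Thm}\label{T1}
For every $M\ge2$ there is $\varepsilon_0=\varepsilon_0(M,\gamma,\kappa)>0$ with the following property. Suppose that $w(\cdot,0)\in H^1$, $\inf\theta_0>0$ and
\begin{equation}\label{hyp}
M^{-1}\le\theta_\pm\le M,\qquad M^{-1}\le v_0\le M,\qquad \E(0)\le M,\qquad \delta\,t_0^{-1/4}\le\varepsilon_0 .
\end{equation}
Then \eqref{NS} has a unique global strong solution, with $w\in C([0,\infty);H^1)$. The functions $v,\theta$ stay between two positive constants,
\begin{equation}\label{glob}
\sup_{t\ge0}\|w\|_{H^1}^2+\int_0^\infty\big(\|w_x\|^2+\|(\psi,\zeta)_{xx}\|^2+\|W^{1/2}w\|^2\big)dt<\infty,
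\end{equation}
and $\|w_x\|+\|w\|_\infty\to0$ as $t\to\infty$.
\end{Thm}

The initial perturbation of the conserved quantities is $\mathbf m_0=(\phi,\psi,c_v\zeta+u^2/2)(\cdot,0)$. Suppose that $w(\cdot,0)\in L^1+\p_xL^2$. Then a primitive of $\mathbf m_0$ is the sum of a function with integrable derivative and a uniformly continuous $L^2$ function. Hence the mass $\int\mathbf m_0\,dx$ exists as an improper integral.

\begin{Thm}\label{T2}
In Theorem \ref{T1}, assume also that $w(\cdot,0)\in L^1+\p_xL^2$. Then
\begin{equation}\label{rate1}
\|w\|\le C(1+t)^{-\frac14},\qquad \|w_x\|\le C(1+t)^{-\frac34},\qquad \|w\|_\infty\le C(1+t)^{-\frac12}.
\end{equation}
If $\int\mathbf m_0\,dx\ne0$, the reverse inequalities hold for all large $t$, with a constant $c>0$ in place of $C$.
\end{Thm}

\begin{Thm}\label{T3}
In Theorem \ref{T1}, assume also that $\mathbf m_0\in\p_xL^2$. Then
\begin{equation}\label{rate2}
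\|w\|\le C(1+t)^{-\frac12},\qquad \|w_x\|\le C(1+t)^{-1},\qquad \|w\|_\infty\le C(1+t)^{-\frac34}.
\end{equation}
If $\delta>0$, the reverse inequalities hold for all large $t$ with a constant $c>0$, and the $L^2$ primitive $\Psi$ of $\psi$ satisfies $\|\Psi\|\approx\ln^{1/2}t$.
\end{Thm}

In Theorems \ref{T2} and \ref{T3} the constants depend on the data, and the additional norms need not be small.

\begin{Rem}
We have $\delta t_0^{-1/4}\approx\|\Theta_x(\cdot,0)\|$. For $t_0=1$, \eqref{hyp} is the usual weak wave assumption. For arbitrary $\theta_\pm$ it holds when $t_0$ is large, that is, when the usual wave is perturbed at a late time. Changing $t_0$ alters the wave by $O(t^{-1})$ in $L^\infty$ and by $O(t^{-3/4})$ in $L^2$, so the rates are also valid relative to the wave with $t_0=1$.
\end{Rem}

\begin{Rem}
The class $L^1+\p_xL^2$ covers both the anti-derivative condition of \cite{LWX} and the integrable perturbations considered in \cite{LL}. Theorem \ref{T3} shows that the logarithm of \cite{LWX} is present in the anti-derivative and absent in the perturbation. For weak waves and small data, upper bounds under the zero mass condition are also studied in \cite{DHLX}, and we claim no priority for \eqref{rate2} in that regime.
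\end{Rem}

\begin{Rem}
We do not know whether the last condition in \eqref{hyp} can be dropped, that is, whether every solution starting from a strong and narrow layer converges. Any global solution for which $w$ is bounded in $H^1$ and $v,\theta$ are bounded below does satisfy \eqref{hyp} when restarted at a late time. The three theorems therefore apply to such a solution for all $\delta$ and $t_0$.
\end{Rem}

\section{Global stability}
\subsection{Reformulated system}
Put
\begin{gather*}
\pi=p-1,\qquad \ell=\ln p=z-y,\qquad \sigma=\frac{u_x}v-\pi,\qquad f=\frac{u_x}v-\frac{aU_x}\Theta,\qquad R_0=\frac{(1-a)U_x}\Theta,\\
\mathsf d=\kappa e^{-y}z_x^2+e^{-z}\frac{u_x^2}v,\qquad D=\int\mathsf d\,dx .
\end{gather*}
Since $\kappa\theta_x/v=p(\kappa z_x+c_pU)$, system \eqref{NS} gives
\begin{gather}
y_t=f-R_0=\frac1v\Big(\psi_x-\frac{\phi U_x}\Theta\Big),\qquad \psi_t+\pi_x=f_x,\label{mom}\\
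\Theta(y+c_vz)_t=\big(\kappa e^{-y}z_x+c_pU(e^{-y}-1)\big)_x+c_pUe^{-y}z_x+\mathsf d,\label{ent}\\
(\phi+c_v\zeta+u^2/2)_t=(\kappa pz_x+c_p\pi U+\sigma u)_x .\label{enth}
\end{gather}
We use the entropy variable $h=\Theta(y+c_vz)+U\psi+U^2/2$, for which $h+\eta=\phi+c_v\zeta+u^2/2$. By \eqref{mom}--\eqref{enth},
\begin{equation}\label{heta}
h_t=F_x+g,\qquad \eta_t=G_x-g,
\end{equation}
where
\begin{align*}
F&=\kappa e^{-y}z_x+c_pU(e^{-y}-1+z)+U(f-\pi),\\
g&=\mathsf d+c_pU(e^{-y}-1)z_x+U_x\Phi(\ell)+U_tu-U_xf,\\
G&=\sigma\psi+\kappa e^{-y}(e^z-1)z_x+c_pU\big(e^{-y}(e^z-1)-z\big)+aUU_x/\Theta .
\end{align*}
From \eqref{heta} and \eqref{mom} we obtain the two identities
\begin{gather}
\E'+D=-\int\big[c_pU(e^{-y}-1)z_x+U_x\Phi(\ell)\big]+\int U_x\Big(\frac{u_x}v+\frac{a\psi_x}\Theta\Big),\label{E}\\
\frac d{dt}\int\Big(\frac{y_x^2}2-y_x\psi\Big)+\int py_x^2=\int(pz_x-R_{0x})y_x+\int y_t\psi_x .\label{BD}
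\end{gather}

Next let $\tilde\ell=\ell-(U\psi+U^2/2)/\Theta$. Then $c_pz=h/\Theta+\tilde\ell$ and
\[
F=\kappa z_x+c_vU\ell+F_1,\qquad F_1=\kappa(e^{-y}-1)z_x+U\big(c_p\Phi(-y)-\Phi(\ell)+f\big).
\]
Hence, for $\varphi$ smooth and rapidly decreasing on $\R\times[t_1,T]$ with $\varphi(T)=0$,
\begin{equation}\label{dual}
\iint h\Big(\varphi_t+\frac a\Theta\varphi_{xx}\Big)=-\int(h\varphi)(t_1)+\iint\big[-a\tilde\ell\varphi_{xx}+(c_vU\ell+F_1)\varphi_x-g\varphi\big].
\end{equation}
In this section $K$ denotes constants depending only on $M,\gamma,\kappa$.

\begin{Lem}\label{Ldual}
Let $\mathsf f\in C_c^\infty(\R\times(t_1,T))$ with $\iint\mathsf f^2\le1$, and let $\varphi(T)=0$.

(i) If $\varphi_t+a\Theta^{-1}\varphi_{xx}=\mathsf f$, then $\sup_t(\|\varphi_x\|+T^{-1/4}\|\varphi\|_\infty)+\iint\varphi_{xx}^2\le K$.

(ii) If $\varphi_t+a\Theta^{-1}\varphi_{xx}=W^{1/2}\mathsf f$, then $\sup_t(\|\varphi\|+\tau^{1/4}\|\varphi\|_\infty)+\iint(\varphi_x^2+W^{-1}\varphi_{xx}^2)\le K$.
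\end{Lem}
\begin{proof}
(i) Multiplication by $\varphi_{xx}$ bounds $\|\varphi_x\|$ and $\iint\varphi_{xx}^2$, and hence $\iint\varphi_t^2$. Thus $\|\varphi\|\le K\sqrt T$ and $\|\varphi\|_\infty^2\le\|\varphi\|\|\varphi_x\|\le K\sqrt T$.

(ii) Multiplication by $X\varphi_{xx}$, where $X=\Lambda\tau+x^2$, gives
\[
-\frac12\frac d{dt}\int X\varphi_x^2+\frac\Lambda2\|\varphi_x\|^2+\int\frac{aX}\Theta\varphi_{xx}^2=2\int x\varphi_t\varphi_x+\int XW^{1/2}\mathsf f\varphi_{xx}.
\]
We have $|x\varphi_t|\le KX^{1/2}|\varphi_{xx}|+|\mathsf f|$. For large $\Lambda$ this yields the bounds on the double integrals, and $\int X\varphi_x^2\le K$. Finally, $\|\varphi\|\le2\|x\varphi_x\|$ and $\|\varphi\|_\infty\le\|\varphi_x\|_1\le K\tau^{-1/4}$.
\end{proof}

\subsection{Preliminaries}
Local existence and uniqueness in the class $w\in C([0,T];H^1)$, $(\psi,\zeta)_x\in L^2(0,T;H^1)$ are standard, cf.\ \cite{HLM,HW}. The existence time depends only on $\|w(0)\|_{H^1}$ and the lower bounds of $v_0,\theta_0$. We make the a priori assumption
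\begin{equation}\label{apa}
\sup_{[0,T]}\E+\int_0^TD\,dt\le N .
\end{equation}
Up to the end of Proposition \ref{Pclose}, $C$ and $c$ depend only on $N,M,\gamma,\kappa$. Recall that $K$ is independent of $N$. The first lemma uses the representation formula of \cite{KS}, localized as in \cite{J}.

\begin{Lem}\label{Lv}
On $[0,T]$ we have $c\le v\le C$ and $\|\theta\|_\infty+\|z\|_\infty^2\le C(1+D)$.
\end{Lem}
\begin{proof}
Let $J$ be a unit interval. By \eqref{apa} and Jensen's inequality, $\int_Jv\approx\int_J\theta\approx1$, and $|z(x_J)|\le C$ at some point $x_J(t)\in J$. For $x\in J$,
\begin{equation}\label{osc}
|e^{z(x)/2}-e^{z(x_J)/2}|\le\int_Je^{z/2}|z_x|\le C(D\|v\|_\infty)^{1/2}.
\end{equation}
Let $Y=\exp\int_0^t(p-u_x/v)\,ds$. Then
\[
vY=v_0+\int_0^t\theta Y\,ds,\qquad (\ln Y)_x=u_0-u .
\]
Since $\|u\|\le C$, the values of $Y(\cdot,t)$ on $J$ are comparable. Integrating the first identity over $J$ gives $Y\approx1+\int_0^tY\,ds$. Therefore $ce^{-C(t-s)}\le Y(x,s)/Y(x,t)\le Ce^{-c(t-s)}$ for $s\le t$, and
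\[
ce^{-Ct}+c\int_0^te^{-C(t-s)}\theta\,ds\le v\le C+C\int_0^te^{-c(t-s)}\theta\,ds .
\]
By \eqref{osc}, $\theta\le C+CD\|v\|_\infty$, so Gronwall's inequality gives $v\le C$. Again by \eqref{osc}, $\inf_x\theta\ge c$ whenever $D$ is below a small constant. By \eqref{apa} this occurs on at least half of every time interval of a fixed large length. Hence $v\ge c$. Lastly, $|z|\le C+\|z_x\|$.
\end{proof}

Write $\Delta_sy=y(\cdot+s)-y$ and
\[
D_1=D+\|u_x\|^2+\int_{-1}^1\|\Delta_sy\|^2ds+\tau^{-1},\qquad \eta_1=\Phi(y)+\Phi(z).
\]

\begin{Lem}\label{LD}
$\int_0^T(D_1-\tau^{-1})\,dt\le C$.
\end{Lem}
\begin{proof}
Choose $\theta_*\le C$ so large that $\|\theta\|_\infty<\theta_*$ when $D\le1$, and $\theta\le C\eta$ where $\theta\ge\theta_*$. Let $H$ be smooth and nondecreasing, equal to $0$ below $\theta_*$ and to $1$ above $2\theta_*$. Multiplying the temperature equation by $H(\theta)$ gives
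\[
c\int H(\theta)u_x^2\le c_v\frac d{dt}\int\!\!\int_0^\theta H(s)\,ds\,dx+C\int\big(H'(\theta)\theta_x^2+H(\theta)\theta^2\big).
\]
The last integral vanishes when $D\le1$, and is otherwise at most $C(1+D+\|\theta\|_\infty)\le CD$. The differentiated integral is bounded, and $(1-H)u_x^2\le C\mathsf d$. Thus $\int_0^T\|u_x\|^2\le C$.

For $|s|\le1$ put $\mathcal I\psi=\int_x^{x+s}\psi$. By \eqref{mom},
\[
\frac d{dt}\int\Big(\frac12(\Delta_sy)^2-\Delta_sy\,\mathcal I\psi\Big)=\int\Delta_sy\,\Delta_s\pi-\int\Delta_sy\,\Delta_sR_0+\int\mathcal Iy_t\,\mathcal I\psi_x .
\]
The last two terms are at most $C(\tau^{-5/4}+\|u_x\|^2)$. We claim that the first is at most $CD-c\|\Delta_sy\|^2$. If $D\le1$, then $z$ is bounded and $\Delta_s\pi=p^*(\Delta_sz-\Delta_sy)$ with $p^*\approx1$, which proves the claim. If $D>1$, it follows from $\|y\|\le C$ and $\|\pi\|^2\le CD$. Now integrate in time.
\end{proof}

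The next lemma is the local energy decay for sound. Its multiplier is of Morawetz type; a related one appears in \cite{HLM}.

\begin{Lem}\label{LED}
For $0\le t_1\le T$ and $\tau_1=t_1+t_0$,
\[
\int_{t_1}^T\!\!\int W(\psi^2+\ell^2+\eta_1^2)\le C\tau_1^{-1/4}.
\]
\end{Lem}
\begin{proof}
Let $\lambda=(\gamma/\Theta)^{1/2}$ be the sound speed, and put $m=h/c_p-\phi$. Then
\[
m_t+\psi_x=(F_x+g)/c_p,\qquad m=\lambda^{-2}\ell-\Theta\Phi(y)+(U\psi+U^2/2)/c_p .
\]
Let $\mathcal J$ be a mollifier with kernel supported in $[-1,1]$, and $\tilde m=\mathcal Jm$. Since $m$ is bounded in $L^1+L^2$, we have $\|\tilde m\|\le C$. Moreover,
\begin{equation}\label{aux}
\|\tilde m_x\|^2+\|m-\tilde m\|^2+\|F\|^2+\|f\|^2+\|g\|_1\le CD_1,\qquad \|\eta_1\|^2\le C(D_1^{1/2}+D_1).
\end{equation}
Indeed, Lemma \ref{Lv} gives $\Phi(\ell)\le C\eta_1$ and $\|(\eta_1,m,z,\pi)\|^2\le C(1+D)$. This proves the bounds on $F,f,g$, and all of \eqref{aux} when $D>1$. When $D\le1$, the functions $y,z$ are bounded, and we use
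\begin{gather*}
\|\Delta_sm\|\le C(\|\Delta_sy\|+\|z_x\|+\tau^{-1/2}),\\
\|y\|_4^4+\|z\|_4^4\le C\big(\|y-\mathcal Jy\|^2+\|(\mathcal Jy)_x\|+\|z_x\|\big).
\end{gather*}
By \eqref{aux}, both $\ell$ and $\pi$ equal $\lambda^2\tilde m+O_{L^2}(D_1^{1/4}+D_1^{1/2})$.

Consider a subinterval of $[0,T]$ on which $S\le\tau\le2S$. On it $\int D_1\le C$. Let $\Gamma=\exp(\Lambda\arctan(x/\sqrt S))$. Then $\|(\Gamma\tilde m)_x\|+\|(\Gamma\psi)_x\|\le CD_1^{1/2}$, and
\begin{align*}
\frac d{dt}\int\Gamma\psi\tilde m&=\int(\Gamma\tilde m)_x(\pi-f)+\int(\Gamma\psi)_x\mathcal J\Big(\psi-\frac F{c_p}\Big)+\frac1{c_p}\int\Gamma\psi\,\mathcal Jg\\
&=\frac12\int\big[(\Gamma'\lambda^2-\Gamma(\lambda^2)_x)\tilde m^2+\Gamma'\psi^2\big]+O(D_1^{3/4}+D_1).
\end{align*}
By \eqref{gauss}, for large $\Lambda$ the bracket is at least $c\sqrt S\,W(\tilde m^2+\psi^2)$. Since $\int D_1^{3/4}\le CS^{1/4}$, we get $\iint W(\tilde m^2+\psi^2)\le CS^{-1/4}$. Also
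\[
\iint W\big[(\ell-\lambda^2\tilde m)^2+\eta_1^2\big]\le CS^{-1}\int(D_1^{1/2}+D_1)\le CS^{-1/2}.
\]
Sum over $S=2^j\tau_1$, $j\ge0$.
\end{proof}

\subsection{Energy estimates}
\begin{Prop}\label{Pclose}
There are $N>2M$ and $\varepsilon_0>0$, depending only on $M,\gamma,\kappa$, such that \eqref{hyp} and \eqref{apa} imply \eqref{apa} with $3N/4$ in place of $N$, and $\int_0^T\!\int W\eta\le C$.
\end{Prop}
\begin{proof}
We use \eqref{dual} with the function $\varphi$ of Lemma \ref{Ldual}(ii). Since $|h|\le K(\eta^{1/2}+\eta+U^2)$, the initial term is at most $K(1+\E(t_1))$. By Lemma \ref{LED}, the terms containing $\tilde\ell$ and $U\ell$ are at most $C\tau_1^{-1/8}$. Furthermore,
\[
\|F_1\|_1^2+\|g\|_1\le CD_1,\qquad \int\tau^{1/2}\|\varphi_x\|_\infty^2\,dt\le\int\|\varphi_x\|\,\tau^{1/2}\|\varphi_{xx}\|\,dt\le K .
\]
So the remaining terms are at most $C(\int\tau^{-1/2}D_1)^{1/2}+C\int\tau^{-1/4}D_1\le C\tau_1^{-1/4}$. Taking the supremum over $\mathsf f$ and using $c_pz=h/\Theta+\tilde\ell$, we obtain
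\begin{equation}\label{Wz}
\int_{t_1}^T\!\!\int Wz^2\le K(1+\E(t_1))^2+C\tau_1^{-1/4}.
\end{equation}
By \eqref{E}, Young's inequality and Lemma \ref{LD}, for $s\le t$,
\begin{equation}\label{Eint}
\E(t)+\frac12\int_s^tD\le\E(s)+K\delta\int_s^t\!\!\int W\big[\Phi(\ell)+\cosh y-1\big]+C\delta t_0^{-1/4}.
\end{equation}
The bracket is at most $C\eta_1$. It is also at most $K(z^2+\ell^2)+C\eta_1^2$, because $\eta_1\ge c$ outside the set $\{|z|\le1,\ |\ell|\le1\}$.

Let $\tau_*=\tau_*(N)$ be large, and take $t_1=\max(0,\tau_*-t_0)$. If $t_1>0$, then $\delta\le\varepsilon_0\tau_*^{1/4}$. The first bound on the bracket then gives, for $t\le\min(t_1,T)$ and small $\varepsilon_0$,
\[
\E(t)+\frac12\int_0^tD\le M+C\varepsilon_0(1+\tau_*^{1/4}\ln\tau_*)\le M+1 .
\]
For $t\ge t_1$ we use the second bound, \eqref{Wz} and Lemma \ref{LED}. They give
\[
\E(t)+\frac12\int_0^tD\le K_1+C\tau_*^{-1/4}+C\varepsilon_0,
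\]
where $K_1\ge M+1$ is independent of $N$. Choose $N=4(K_1+1)$, then $\tau_*$, and then $\varepsilon_0$, so that the right side is at most $K_1+1$. The last assertion follows from $\eta_1\le C(z^2+\ell^2+\eta_1^2)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T1}]
By continuity, the preceding estimates hold as long as the solution exists. From now on constants may depend on all the data, but not on $T$. We call a nonnegative function of $t$ integrable if its integral over $[0,T]$ is bounded independently of $T$. Thus $D_2=D+\|u_x\|^2+\int W\eta+\tau^{-3/2}$ is integrable.

\textbf{Step 1.} We truncate at high temperature, in the spirit of \cite{LiL,HW}. Let $E=c_v\theta+u^2/2$, so that $E_t=((\kappa\theta_x+uu_x-\theta u)/v)_x$. Choose $E_*$ such that $\Sigma=\{E>E_*\}$ is empty when $D_2\le1$, and $E\le C\eta$ on $\Sigma$. Define $b(u)$ by $b''=(u^2-2E_*)_+$ and $b(0)=b'(0)=0$. Then
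\begin{align*}
\frac d{dt}\|(E-E_*)_+\|^2+c\int_\Sigma\theta_x^2&\le C\int b''u_x^2+C\|u_x\|^2+C\int_\Sigma u^2\theta^2,\\
\frac d{dt}\int b(u)+c\int b''u_x^2&\le C\int_\Sigma u^2\theta^2 .
\end{align*}
The last integral is at most $C\mathcal T$, where $\mathcal T=\|\theta\|_\infty^2\mathbf 1_{D_2>1}$. Applying $\|j\|_\infty^3\le C\|j\|_1\|j_x\|^2$ to $j=(\theta-E_*/c_v)_+$, we find $\mathcal T\le\vartheta\int_\Sigma\theta_x^2+C_\vartheta D_2$ for every $\vartheta>0$. Hence $\int_\Sigma\theta_x^2$ and $\mathcal T$ are integrable. So are $\|\theta z_x\|^2$ and $\|\zeta_x\|^2$, because $\theta z_x=\theta_x-\theta\Theta_x/\Theta=\zeta_x-\zeta\Theta_x/\Theta$.

\textbf{Step 2.} Since $\|R_{0x}\|\le C\tau^{-5/4}$, identity \eqref{BD} now shows that $\|y_x\|\le C$ and that $\int py_x^2$ is integrable. As $p\ge c$ when $D\le1$, $\|y_x\|^2$ is integrable too. Next,
\begin{align*}
\psi_t-\psi_{xx}/v+\psi_xv_x/v^2&=-p(z_x-y_x)+(U_x/v)_x-U_t,\\
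c_v\zeta_t-\kappa\zeta_{xx}/v+\kappa\zeta_xv_x/v^2&=c_p(Ue^{-y})_x-c_vU_x-pu_x+u_x^2/v .
\end{align*}
We have $\|p\|_\infty^2\le C(1+\mathcal T)$, so the squared $L^2$ norm of the first right side is integrable. Also $\|\psi_xv_x\|^2\le C\|\psi_x\|\|\psi_{xx}\|$. Multiplying by $\psi_{xx}$, we see that $\frac d{dt}\|\psi_x\|^2+c\|\psi_{xx}\|^2$ is bounded above by an integrable function. The squared norm of the second right side is then integrable, and the same conclusion holds for $\zeta$. In particular $\theta\le C$, and \eqref{glob} holds on $[0,T]$.

\textbf{Step 3.} Since $c_v\theta_t-\kappa(\theta_x/v)_x\ge-\theta^2/(4v)$, the maximum principle gives $\theta\ge c/(1+t)$. Hence the solution is global. The functions $\|y_x\|^2,\|\psi_x\|^2,\|\zeta_x\|^2$ are integrable, and their derivatives are bounded above by integrable functions. So they tend to zero, and $\|w_x\|+\|w\|_\infty\to0$. This also gives a uniform lower bound for $\theta$.
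\end{proof}

\section{Non-zero initial mass}
We now prove Theorem \ref{T2}. Constants may depend on the solution. They do not depend on the parameters $t_1,T,A,\vartheta$ below, unless a subscript says so. We have $\E\approx\|w\|^2$. Put
\begin{gather*}
\D=\|w_x\|^2+\|W^{1/2}w\|^2+\tau^{-5/4},\qquad \alpha(t)=\Big(\int_t^\infty\D\Big)^{1/2},\\
\q_1=|w_x|+\omega|w|+\tau^{-1/2}\omega,\qquad \q_2=(|w|+\omega)(|w|+|w_x|)+\tau^{-1}\omega .
\end{gather*}
Then $\alpha\to0$, $\D=2\alpha|\alpha'|$, and
\begin{equation}\label{q}
\begin{gathered}
\|\q_1\|^2+\|F_1\|_1^2+\|g\|_1\le C\D,\qquad \tau^{1/4}\D^{1/2}\le\alpha+\sqrt\tau|\alpha'|,\\
\q_2\le C(|w|^2+\q_1^2+\tau^{-1/2}\omega).
\end{gathered}
\end{equation}

\subsection{Diagonalized system}
We use the conserved variables $\psi$, $n=(c_v(\zeta-\phi)+u^2/2)/c_p$ and $k=n+\phi$. Note that $\zeta=k+(\gamma-1)n-u^2/(2c_v)$. By \eqref{mom} and \eqref{enth}, they have primitives $\Psi,Z,\K$ which solve
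\begin{equation}\label{anti}
\begin{gathered}
Z_t+\psi=\K_t=G_1:=apz_x+\pi U+\frac{\sigma u}{c_p},\\
\Psi_t+\lambda^2n=G_2:=f+\frac{\pi\phi}\Theta+\frac{u^2}{2c_v\Theta}.
\end{gathered}
\end{equation}
Recall that $\lambda=(\gamma/\Theta)^{1/2}$. Set $\lambda_\pm=(\gamma/\theta_\pm)^{1/2}$ and
\[
\rho_\pm=\lambda^{-1/2}(\Psi\pm\lambda Z),\qquad w_\pm=\lambda^{-1/2}(\psi\pm\lambda n),\qquad r=\frac{\lambda_x}{2\lambda},\qquad \p_\pm=\p_t\pm\lambda\p_x .
\]
The first derivatives of $\Psi,Z$ are bounded in $L^2$. Hence $\rho=(\rho_+,\rho_-)$ satisfies $\|\rho\|_\infty\le C\sqrt\tau$, and its limits at $x=\pm\infty$ do not depend on $t$. We fix the two constants of integration by requiring that the incoming components vanish at infinity:
\begin{equation}\label{norm}
\rho_+(-\infty)=\rho_-(+\infty)=0 .
\end{equation}
A direct computation gives
\begin{equation}\label{rho}
\rho_{\pm x}+r\rho_\mp=w_\pm,\qquad \p_\pm\rho_\pm+\frac{\p_\pm\lambda}{2\lambda}\rho_\mp=\lambda^{-1/2}(G_2\pm\lambda G_1).
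\end{equation}
In particular,
\begin{equation}\label{hypb}
\lambda^{-1}\rho_{\pm t}\pm\rho_{\pm x}\pm r\rho_\mp=O(\tau^{-1}\|\rho\|_\infty+|w|^2+\q_1).
\end{equation}

More precisely, $G_1=a\Theta^{-1}(k+(\gamma-1)n)_x+O(\q_2)$ and $G_2=\Theta^{-1}\psi_x+\mathsf s+O(\q_2)$, where
\[
\mathsf s=R_0+\frac{U^2}{2c_v\Theta}=O(\tau^{-1/2}\omega).
\]
So the right side of the second equation in \eqref{rho} equals
\[
\nu\lambda^2w_{\pm x}+\nu_1w_{\mp x}\pm\nu_2k_x+\lambda^{-1/2}\mathsf s+O(\q_2),
\]
with $\nu=\frac{1+a(\gamma-1)}{2\gamma}$, $\nu_1=\frac{1-a(\gamma-1)}{2\Theta}$ and $\nu_2=a\lambda^{1/2}/\Theta$.

Let $\mathcal R$ stand for any expression $\p_xO(\q_1)+O(\q_2)$. This class is stable under multiplication by smooth functions of $\Theta$. Up to $O(\q_1)$, the fluxes $G_1,G_2$ are combinations of $\pi\psi$, $\pi\phi/\Theta$ and $\psi^2/\Theta$, whose $x$-derivatives are $O(\q_2)$. Differentiating \eqref{anti} therefore gives $\p_\pm w_\pm=\mathcal R$ and $k_t=\mathcal R$. Equivalently,
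\[
\p_\pm w_\mp=\pm2\lambda w_{\mp x}+\mathcal R,\qquad \p_\pm k=\pm\lambda k_x+\mathcal R .
\]
We remove the off-diagonal viscosity by setting
\[
b_\pm=\rho_\pm\mp\frac{\nu_1}{2\lambda}w_\mp-\frac{\nu_2}\lambda k,\qquad L_\pm=\lambda^{-1}\p_t\pm\p_x-\nu\,\p_x\lambda\,\p_x .
\]
Since $w_\pm=b_{\pm x}+r\rho_\mp+O(\q_1)$ and $(\lambda r\rho_\mp)_x=O(\tau^{-1/2}\omega|\rho|+\q_2)$, we arrive at
\begin{equation}\label{b}
L_\pm b_\pm\pm rb_\mp=\lambda^{-3/2}\mathsf s+O(\tau^{-1/2}\omega|\rho|)+\mathcal R .
\end{equation}

\subsection{Bounds for the anti-derivatives}
Define
\[
\beta(t)=\int\omega|\rho|\,dx,\qquad \epsilon(t)=\E+\alpha+(\|w\|_\infty+\tau^{-1/2})(1+\|\rho\|_\infty).
\]
The first lemma controls $\rho$ in the layer by the incoming waves. It uses characteristic weights of the kind found in \cite{G,HMX}.

\begin{Lem}\label{Lzone}
For $A\ge1$ let $\rho_{\rm in}=\sup_{\xi\le-A}|\rho_+|+\sup_{\xi\ge A}|\rho_-|$. There is a function $\mathcal Y(t)\ge c\beta^2$ such that
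\[
\sqrt\tau\,\mathcal Y'+cA^{-2}\mathcal Y\le C\rho_{\rm in}^2+C_A\|\rho\|_\infty(\epsilon+\sqrt\tau|\alpha'|).
\]
\end{Lem}
\begin{proof}
Let $\g=\frac12\exp\big(-\Lambda\int_\xi^\infty(1+s^2)^{-1}ds\big)$, with $\Lambda$ so large that $\g_x\ge4\g|r|$. Put $\Xi=e^{-(|\xi|-A)_+}$ and
\[
\sqrt\tau\,\mathcal Y=\int\lambda^{-1}\Xi\big[(1-\g)\rho_+^2+(1+\g)\rho_-^2\big].
\]
Then $\mathcal Y\ge c\beta^2$, because $\chi\le2\Xi$. By \eqref{hypb} and \eqref{q},
\begin{align*}
(\sqrt\tau\,\mathcal Y)'\le{}&-\int\Xi\big(\g_x|\rho|^2-4\g r\rho_+\rho_-\big)+\int\Xi_x\big[(1-\g)\rho_+^2-(1+\g)\rho_-^2\big]\\
&+C_A\|\rho\|_\infty(\epsilon+\sqrt\tau|\alpha'|).
\end{align*}
The last term includes the time derivatives of the weights. The first integrand is at least $\frac12\Xi\g_x|\rho|^2$, and $\g_x\ge cA^{-2}\tau^{-1/2}$ for $|\xi|\le A$. The second integrand vanishes for $|\xi|<A$, and is at most $\tau^{-1/2}\Xi(2\rho_{\rm in}^2-\frac12|\rho|^2)$ elsewhere.
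\end{proof}

Next we derive a scalar inequality for $\rho_+$. The symmetry $(x,u)\mapsto(-x,-u)$ gives the corresponding statements for $\rho_-$.

\begin{Lem}\label{LB}
For $\iota=\pm1$ and large $t$ there is a function $B=B^\iota$ such that
\begin{gather}
|B-\iota\rho_+|+|B-\iota b_+|\le C\big(\min(1,\epsilon)+\chi\beta\big),\qquad B_x=\iota w_++O(\q_1+|w|^2+\omega\|\rho\|_\infty),\label{B1}\\
L_+B+2|w|^2+|(\lambda^{-1})_t|\le C_*|w||B_x|+C\omega(\beta+\epsilon)+\p_xe_1+e_2,\label{B2}
\end{gather}
where $C_*$ is a constant and $\|e_1\|^2+\|e_2\|_1\le C\D$.
\end{Lem}
\begin{proof}
Let $Q=\int_{-\infty}^x\chi\lambda^{-1}\rho_-$. Then $|Q|\le C\sqrt\tau\beta$. By \eqref{hypb} and an integration by parts,
\[
Q_t=\chi\rho_-+O(\beta+\epsilon+\sqrt\tau|\alpha'|).
\]
In view of \eqref{gauss}, the function $\mathcal P=\lambda_xQ/(4\chi)$ satisfies
\[
|\mathcal P|\le C\chi\beta,\qquad |\mathcal P_x|\le C\omega\|\rho\|_\infty,\qquad L_+\mathcal P=r\rho_-+O\big(\omega(\beta+\epsilon)+|\alpha'|\big).
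\]
Adding $\mathcal P$ to $b_+$ cancels the reflection term in \eqref{b}:
\[
L_+(b_++\mathcal P)=O\big(|w|^2+\q_1^2+\omega(\beta+\epsilon)+|\alpha'|\big)+\p_xO(\q_1).
\]

Now let $\mathcal N=\int_x^\infty\eta$. We have $G=-\pi\psi+O(|w|\q_1+\tau^{-1}\omega)$ and $(\lambda\eta)_x=O(|w|\q_1)$. Taylor expansion gives
\[
\eta-\frac{\pi\psi}\lambda=\frac\lambda2w_-^2+\frac{c_p}{2\Theta}k^2+O(|w|^3+\omega^2).
\]
So \eqref{heta} yields
\[
L_+\mathcal N\le-c(w_-^2+k^2)+C\big(|w|^3+|w|\q_1+\tau^{-1/2}\omega+|\alpha'|\big).
\]
Define $B=\iota(b_++\mathcal P)+\Lambda_1\mathcal N+\Lambda_2\alpha$. Then \eqref{B1} holds. Recall that $|w|^2\le C(w_+^2+w_-^2+k^2+U^4)$ and $\|w\|_\infty\to0$. Taking $\Lambda_1$, then $\Lambda_2$, and then $t$ large, we get
\[
L_+B+3|w|^2\le Cw_+^2+C\omega(\beta+\epsilon)+C\q_1^2+\p_xO(\q_1).
\]
Finally, $w_+^2\le C|w||w_+|+CU^2$ and $U^2+|(\lambda^{-1})_t|\le C\omega\epsilon$. Expressing the factor $|w_+|$ by \eqref{B1} gives \eqref{B2}.
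\end{proof}

We shall subtract barriers from $B$. For $j\ge0$ let $\Omega_j=\int_{-\infty}^{(x+j)/\sqrt\tau}\operatorname{sech}s\,ds$, so that $\Omega_{0x}=\omega$ and $\chi\le C\Omega_0$. For large $t$, uniformly in $j$,
\begin{equation}\label{bar}
L_+\Omega_j-C_*|w|\Omega_{jx}=\Omega_{jx}\Big(1-\frac{x+j}{2\lambda\tau}+o(1)\Big)\ge\frac12\Omega_{jx}-e,\qquad \|e\|_1\le Ce^{-c\sqrt\tau}.
\end{equation}

\begin{Lem}\label{Lmax}
Let $\tilde B$ differ from $B$ by a Lipschitz function on $\R\times[t_1,T]$, and be negative for large $|x|$. Suppose that
\begin{equation}\label{sub}
L_+\tilde B+\tfrac32|w|^2+|(\lambda^{-1})_t|\le C_*|w||\tilde B_x|+\p_x\tilde e_1+\tilde e_2,
\end{equation}
and put $\mathsf e=\|\tilde e_1\|^2+\|\tilde e_2\|_1$. Then, with $\mathcal F(s)=\Phi(\Lambda s_+)$ and a fixed large $\Lambda$,
\[
\frac d{dt}\int\lambda^{-1}\mathcal F(\tilde B)+\int\mathcal F'(\tilde B)|w|^2\le C\big(1+\|\mathcal F(\tilde B)\|_\infty\big)\mathsf e .
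\]
\end{Lem}
\begin{proof}
Multiply \eqref{sub} by $\mathcal F'(\tilde B)$. We have $\mathcal F\le\mathcal F'$ and $\Lambda\mathcal F'\le\mathcal F''\le C(1+\mathcal F)$. The first inequality disposes of the time derivative of $\lambda^{-1}$. The second gives
\[
C_*\mathcal F'|w||\tilde B_x|\le\tfrac12\mathcal F'|w|^2+\frac{C_*^2}{2\Lambda}\mathcal F''\tilde B_x^2 .
\]
For large $\Lambda$, the viscous term $\nu\int\lambda\mathcal F''\tilde B_x^2$ absorbs the last term. By Young's inequality it also absorbs $\int\mathcal F''|\tilde B_x\tilde e_1|$, up to $C\int\mathcal F''\tilde e_1^2$.
\end{proof}

\begin{Lem}\label{Lbd}
We have $\sup_t\|\rho\|_\infty<\infty$. If $\E\to0$, then $\beta+\epsilon\to0$.
\end{Lem}
\begin{proof}
Let $t_1$ be large. Let $\beta^*(t)$ be smooth and nondecreasing, with $0\le\beta^*-\sup_{[t_1,t]}(\beta+\epsilon)\le1$. Then $\beta^*\le C\sqrt\tau$. Put
\[
\tilde B=B-\Lambda_3\beta^*\Omega_0-C_{t_1},
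\]
where the last constant makes $\tilde B$ negative at $t=t_1$ and for large $|x|$. By \eqref{B2} and \eqref{bar}, inequality \eqref{sub} holds with $\mathsf e\in L^1(t_1,\infty)$, for some $\Lambda_3$ independent of $t_1$. By \eqref{B1}, the oscillation of $\tilde B$ on unit intervals is bounded. Hence $\|\mathcal F(\tilde B)\|_\infty\le C+C\int\mathcal F(\tilde B)$. Lemma \ref{Lmax} and Gronwall's inequality now give $\tilde B\le C$. Using both signs $\iota$ and the symmetry, we find
\[
\|\rho\|_\infty\le C_{t_1}+C\beta^*,\qquad \rho_{\rm in}\le C_{t_1}+Ce^{-A}\beta^*,\qquad \epsilon\le C_{t_1}+o(1)\beta^*,
\]
where $o(1)\to0$ as $t_1\to\infty$. Inserting these bounds into Lemma \ref{Lzone} and integrating, we get
\[
(\beta^*)^2\le C_{A,t_1}(1+\beta^*)+\big(CA^2e^{-2A}+C_A\,o(1)\big)(\beta^*)^2 .
\]
Choose $A$ large, and then $t_1$ large. It follows that $\beta^*$ and $\|\rho\|_\infty$ are bounded.

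Now suppose $\E\to0$, so that $\epsilon\to0$. Given $\vartheta>0$, take $t_1$ large and put
\[
\tilde B=B-\Lambda_4(\Omega_0+\Omega_j)-\vartheta,
\]
with $\Lambda_4$ independent of $\vartheta,t_1,j$. By \eqref{norm} and \eqref{B1}, $\tilde B$ is negative for large $|x|$, and $\tilde B(t_1)\le0$ if $j$ is large. Again \eqref{sub} holds with integrable $\mathsf e$, so $\int\mathcal F(\tilde B)$ is bounded. By \eqref{B1}, the oscillation of $\tilde B$ on intervals of any fixed length tends to zero. Therefore $\limsup_t\sup_x\tilde B\le0$. As $\vartheta$ is arbitrary, $\limsup\rho_{\rm in}\le Ce^{-A}$. Lemma \ref{Lzone} gives $\limsup\beta^2\le CA^2e^{-2A}$ for every $A$.
\end{proof}

\subsection{Energy estimates}
\begin{Prop}\label{Pint}
$I(T):=\int_0^T\E\,dt\le C\sqrt T$ for all $T>0$.
\end{Prop}
\begin{proof}
\textbf{Step 1. The entropy component.} Put $\mathcal A(T)=\int_0^T\|(w_+,w_-)\|^2dt$. We have
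\[
|\ell|+|\tilde\ell|\le C(|w_+|+|w_-|+U^2),\qquad |w|\le C(|w_+|+|w_-|+|h|+U^2).
\]
For $T\ge1$ we use \eqref{dual} on $[0,T]$ with Lemma \ref{Ldual}(i). Since $h(0)\in L^1+\p_xL^2$, the initial term is $O(T^{1/4})$. So are the terms containing $F_1$ and $g$, by \eqref{q} and $\int\|\varphi_x\|_\infty^2\le C\sqrt T$. The term containing $U\ell$ is at most $C\int\tau^{-1/2}\|\ell\|$, which we split into dyadic intervals. The result is
\begin{equation}\label{IA}
I(T)^{1/2}\le CT^{1/4}+C\sum_{j\ge0}\mathcal A(2^{-j}T)^{1/2}.
\end{equation}

\textbf{Step 2. The acoustic components.} Let $t_1$ be large and $T\ge2t_1$. Write $(\Psi,Z)(\cdot,0)=\mathbf b^1+\mathbf b^2$ with $\mathbf b^1_x\in L^1$ and $\mathbf b^2\in L^2$. Put $\bar\lambda=\lambda_\pm$ for $\pm x>0$. Let $(\bar\Psi,\bar Z)$ be the continuous solution of
\[
\bar Z_t+\bar\Psi_x=0,\qquad \bar\Psi_t+\bar\lambda^2\bar Z_x=0,
\]
whose initial value is $\mathbf b^1$ mollified at scale $\sqrt T$.

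On each half-line, $\bar\Psi\pm\bar\lambda\bar Z$ are travelling waves. At $x=0$ the two outgoing waves are fixed linear combinations of the two incoming ones. All four profiles are therefore bounded, and their derivatives are $O(1)$ in $L^1$ and $O(T^{-1/2})$ in $L^\infty$. Set $\bar\rho_\pm=\lambda^{-1/2}(\bar\Psi\pm\lambda\bar Z)$. As in \eqref{rho},
\[
\lambda^{-1}\bar\rho_{\pm t}\pm\bar\rho_{\pm x}\pm r\bar\rho_\mp=\bar f_\pm,\qquad |\bar f|\le C(|\lambda-\bar\lambda||\bar Z_x|+|\lambda_t|).
\]
We have $\sup_x\int|\bar Z_x|\,dt\le C$ and $\int\sup_{t\le T}|\lambda-\bar\lambda|\,dx\le C\sqrt T$. Hence
\begin{equation}\label{cmp}
\int_0^T\big(\|\bar f\|_1+\|\bar\rho_x\|^2\big)dt\le C\sqrt T .
\end{equation}
By \eqref{norm}, for each $\vartheta>0$ we have $|\bar\rho|\le\vartheta$ in the region $|x|\le ct-C_\vartheta\sqrt T$. Hence
\begin{equation}\label{cmp2}
\int_0^T\!\!\int\omega(|\bar\rho|-\vartheta)_+\le C_\vartheta\sqrt T .
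\end{equation}

Let $\varrho_\pm=b_\pm-\bar\rho_\pm$. It is bounded by Lemma \ref{Lbd}, and $\|\varrho(t_1)\|^2\le C_{t_1}\sqrt T$. By \eqref{b}, \eqref{q} and \eqref{cmp},
\[
L_\pm\varrho_\pm\pm r\varrho_\mp=O(|w|^2)+\p_xe_3+e_4,\qquad \int_{t_1}^T(\|e_3\|^2+\|e_4\|_1)\le C\sqrt T .
\]
Multiply by $\varrho_\pm$ and add. The reflection terms cancel, and $\int|\lambda_t||\varrho|^2\le C\tau^{-1/2}$. Moreover $\int_0^T\|w_\pm-\varrho_{\pm x}\|^2\le C\sqrt T$. We obtain
\begin{equation}\label{L2}
\sup_{[t_1,T]}\|\varrho\|^2+\mathcal A(T)\le C_{t_1}\sqrt T+C\int_{t_1}^T\!\!\int|\varrho||w|^2 .
\end{equation}

\textbf{Step 3. $\E$ tends to zero.} Fix $t_1$. By \eqref{L2}, $\|\varrho\|^2\le CT$. Since
\[
\|w_\pm\|^2=-\int w_{\pm x}\varrho_\pm+\int w_\pm(w_\pm-\varrho_{\pm x}),
\]
we get $\int_{T/2}^T\|w_\pm\|^2\le CT\alpha(T/2)+CT^{3/4}$. Thus $\mathcal A(T)=o(T)$, and $I(T)=o(T)$ by \eqref{IA}. The function $\E$ has a limit, because $|\E'|\le C\D$. So $\E\to0$, and $\beta+\epsilon\to0$ by Lemma \ref{Lbd}.

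\textbf{Step 4. The cubic term.} Given $\vartheta\in(0,1)$, choose $t_1$ such that $\beta+\epsilon+|B-\iota b_+|\le\vartheta$ for $t\ge t_1$. Put
\begin{equation}\label{B4}
\tilde B=B-\iota\bar\rho_+-\Lambda_5\vartheta\Omega_0-2\vartheta,
\end{equation}
so that $\iota\varrho_+-C\vartheta\le\tilde B\le\iota\varrho_+-\vartheta$. We have
\[
|r\bar\rho_-|\le C\vartheta\omega+C\omega(|\bar\rho|-\vartheta)_+,\qquad C_*|w||\bar\rho_x|\le\tfrac12|w|^2+C|\bar\rho_x|^2 .
\]
By \eqref{B2}, \eqref{bar}, \eqref{cmp} and \eqref{cmp2}, inequality \eqref{sub} holds with $\int_{t_1}^T\mathsf e\le C_\vartheta\sqrt T$. Also $\tilde B$ is bounded, and $\int\mathcal F(\tilde B(t_1))\le C\|\varrho(t_1)\|^2$. Lemma \ref{Lmax}, for both signs and both families, gives
\[
\int_{t_1}^T\!\!\int_{\{|\varrho|>C\vartheta\}}|w|^2\le C_\vartheta\sqrt T .
\]
So the right side of \eqref{L2} is at most $C_\vartheta\sqrt T+C\vartheta I(T)$. The resulting bound on $\mathcal A(T)$ is trivial for $T\le2t_1$. By \eqref{IA}, the finite quantity $I^*=\sup_{S\le T}S^{-1/2}I(S)$ satisfies $I^*\le C_\vartheta+C\vartheta I^*$. Taking $\vartheta$ small proves the proposition. It also shows that
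\begin{equation}\label{close}
\|(\rho-\bar\rho)(T)\|\le CT^{1/4}.\qedhere
\end{equation}
\end{proof}

\begin{Lem}\label{Lreg}
Let $s\in\{\frac12,1\}$. If $\int_S^{2S}\E\,dt\le CS^{1-s}$ for all large $S$, then $\|w\|^2\le C\tau^{-s}$ and $\|w_x\|^2\le C\tau^{-1-s}$.
\end{Lem}
\begin{proof}
Substituting $u_x=\psi_x+U_x$ in \eqref{E} gives
\[
\E'+c\|(\psi_x,z_x)\|^2\le-\int R_0\psi_x+C(\tau^{-1}\E+\tau^{-5/2}).
\]
Here $\int R_0\psi_x=\frac d{dt}\int R_0\phi+O(\tau^{-7/4}\|w\|)$. For small $\vartheta$ and large $\Lambda$,
\[
\mathcal L=\E+\int R_0\phi+\vartheta\int\Big(\frac{y_x^2}2-y_x\psi\Big)+\Lambda\tau^{-3/2}\approx\E+\|y_x\|^2+\tau^{-3/2}.
\]
Together with \eqref{BD} we get $\mathcal L'+c\|w_x\|^2\le C\mathcal L/\tau$. Since $\int_S^{2S}\mathcal L\le CS^{1-s}$, it follows that $\mathcal L\le C\tau^{-s}$ and $\int_S^{2S}\|w_x\|^2\le CS^{-s}$.

Put $q=y_t$ and $\tilde y=y+R_0$. By \eqref{mom} and \eqref{ent},
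\begin{align*}
\tilde y_{xt}&=q_x+R_{0xt},\\
(vq)_t&=(q_x-z_x+\tilde y_x-\pi\ell_x)_x+O(\tau^{-1}|\psi_x|+\tau^{-2}|w|),\\
c_vz_t+q&=\kappa z_{xx}/v+O\big(|\ell_x|(|z_x|+\omega)+\tau^{-1}|w|+q^2+U_x^2\big).
\end{align*}
Let $X=\int(vq^2+\tilde y_x^2+c_vz_x^2)+\tau^{-1-s}$. Then $X\approx\|w_x\|^2+\tau^{-1-s}$. Multiply the three equations by $\tilde y_x$, $q$ and $-z_{xx}$. The linear coupling terms cancel, and
\[
X'+c\|(q_x,z_{xx})\|^2\le CX\big(\tau^{-1}+\|w\|_\infty^2+\|q\|_\infty+\|(q,z_x)\|_\infty^2\big).
\]
We have $\|(q,z_x)\|_\infty^2\le CX^{1/2}\|(q_x,z_{xx})\|$, $\|w\|_\infty^2\le C\tau^{-1/4}X^{1/2}$ and $X\le C$. Young's inequality gives $X'\le C(\tau^{-1}+X^{2/3})X$. Since $\int_S^{2S}X\le CS^{-s}$ and $s\ge\frac12$, the integral $\int_S^{2S}X^{2/3}$ is bounded. Hence $X(2S)\le CS^{-1}\int_S^{2S}X\le CS^{-1-s}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T2}]
Proposition \ref{Pint}, Lemma \ref{Lreg} and $\|w\|_\infty^2\le C\|w\|\|w_x\|$ give \eqref{rate1}.

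For the lower bounds, let $d_J(\cdot)$ denote the distance to the constants in $L^2(J)$, where $J$ is an interval. Poincar\'e's inequality gives, for any $\varphi,\bar\varphi$,
\begin{equation}\label{poin}
|J|\,\|\varphi_x\|_{L^2(J)}\ge d_J(\bar\varphi)-\|\varphi-\bar\varphi\| .
\end{equation}
Suppose first that $\int k(x,0)\,dx\ne0$. By \eqref{rate1}, $\|G_1\|\le C\tau^{-3/4}$, so $\|\K(T)-\K(0)\|\le CT^{1/4}$. On $J=\{|x|\le A\sqrt T\}$ we have $d_J(\K(0))\ge c\sqrt A\,T^{1/4}$ for large $T$. For a large fixed $A$, \eqref{poin} gives $\|w(T)\|_{L^2(J)}\ge cT^{-1/4}$.

Otherwise $\psi$ or $n$ has non-zero mass. By \eqref{norm} and symmetry we may assume $\rho_+(+\infty)\ne0$. Let $J=\{|x-\lambda_+T|\le A\sqrt T\}$. Outside a central subinterval of length $C\sqrt T$, the function $\bar\rho_+(T)$ is close to $0$ on the left half of $J$ and to $\rho_+(+\infty)$ on the right half. So $d_J(\bar\rho_+(T))\ge c\sqrt A\,T^{1/4}$. On $J$ the functions $r$ and $U$ are exponentially small. By \eqref{close}, \eqref{poin} and \eqref{rho}, we again get $\|w(T)\|_{L^2(J)}\ge cT^{-1/4}$.

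In both cases $\|w(T)\|_\infty\ge cT^{-1/2}$, and interpolation gives the lower bound for $\|w_x\|$.
\end{proof}

\section{Zero initial mass}
\subsection{Preliminaries}
Assume $\mathbf m_0\in\p_xL^2$. Then \eqref{rate1} holds, and we may take $\Psi,Z,\K\in H^1$ and $\bar\rho=0$. For the function \eqref{B4}, $\mathsf e$ is now integrable on $(t_1,\infty)$. As at the end of Lemma \ref{Lbd}, we conclude that $\limsup_t\sup_x\tilde B\le0$. We also know that $\|\K\|\le C\tau^{1/4}$ and $\|k\|\le C\tau^{-1/4}$. Therefore
\begin{equation}\label{pre}
\|\rho\|_\infty\to0,\qquad \|\K\|_\infty\le C,\qquad \D\le C\tau^{-5/4}.
\end{equation}

We now construct the sound wave generated by the source $\mathsf s$ in \eqref{b}. Since $\int\Theta R_0\,dx=0$,
\[
\sqrt\tau\int\lambda^{-2}\mathsf s\,dx=\frac{\sqrt\tau}{2c_p}\int U^2dx=:\mathfrak a\,(\lambda_+^{-1}+\lambda_-^{-1}).
\]
Here $\mathfrak a$ is a constant, which is positive if $\delta>0$. Define functions of $\xi$ by
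\[
\mathfrak z=-\frac{\mathfrak a}{\lambda_-}+\sqrt\tau\int_{-\infty}^x\lambda^{-2}\mathsf s,\qquad \mathsf r_\pm=\lambda^{-1/2}(\mathfrak a\pm\lambda\mathfrak z).
\]
Both $\mathsf r_\pm$ converge at a Gaussian rate at each end, and $\mathsf r_\pm(\mp\infty)=0$. As in \eqref{rho},
\begin{equation}\label{rr}
\pm(\mathsf r_{\pm x}+r\,\mathsf r_\mp)=\sqrt\tau\,\lambda^{-3/2}\mathsf s .
\end{equation}

Let $H(s,\tau)=\tau^{-1/4}H_1(s/\sqrt\tau)$ solve $H_\tau=\nu H_{ss}$ with $H(s,0)=s^{-1/2}\mathbf 1_{s>0}$. The function $H_1$ is smooth and has Gaussian decay at $-\infty$. At $+\infty$ it satisfies $H_1(s)=s^{-1/2}+O(s^{-5/2})$ and $H_1^{(j)}(s)=O(s^{-1/2-j})$. Put
\[
P=H(\tau-|x|/\bar\lambda,\tau),\qquad \rho^*_\pm=P\,\mathsf r_\pm .
\]
For $|x|\le c\tau$ we have $P=\tau^{-1/2}+O(\tau^{-3/2}(1+|x|))$. In the same region, $P_t,P_x,P_{xx}$ are $O(\tau^{-3/2})$ for $x\ne0$. Moreover,
\begin{equation}\label{P}
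\|P\|_\infty\le C\tau^{-1/4},\qquad \|\rho^*_x\|^2+\int\omega|\rho^*|^2\le\frac C\tau,\qquad \|P\|^2=\frac{\lambda_++\lambda_-}2\ln\tau+O(1).
\end{equation}

On $\pm x>0$, $P$ solves $P_t\pm\bar\lambda P_x=\nu\bar\lambda^2P_{xx}$. Thus $L_\pm\rho_\pm^*$ would vanish on each half-line if $\lambda$ and $\mathsf r_\pm$ were replaced by their limits there. Using \eqref{rr}, \eqref{gauss} and the expansion of $P$, we find
\begin{equation}\label{res}
L_\pm\rho^*_\pm\pm r\rho^*_\mp=\lambda^{-3/2}\mathsf s+O(\tau^{-1}\omega)+O(\tau^{-3/2})\,\delta_{x=0}.
\end{equation}
The Dirac mass comes from the jump of $P_x$.

\subsection{Energy estimates}
\begin{Prop}\label{Pzero}
We have $\sup_t\|\Psi-\mathfrak aP\|<\infty$, and $\int_S^{2S}\E\,dt\le C$ for all $S>0$.
\end{Prop}
\begin{proof}
\textbf{Step 1. The acoustic components.} Let now $\varrho_\pm=b_\pm-\rho^*_\pm$, and put
\[
\mathcal V=\int\lambda^{-1}\big[(1-\g)\varrho_+^2+(1+\g)\varrho_-^2\big],\qquad \mathcal G=\|\varrho_x\|^2+\int\g_x|\varrho|^2,
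\]
with $\g$ as in Lemma \ref{Lzone}. Note that $c\omega\le\g_x\le C\tau^{-1/2}$, and that $|\g_t|\le\vartheta\g_x+C_\vartheta\tau^{-3/2}$ for every $\vartheta>0$.

Subtract \eqref{res} from \eqref{b} and multiply by $(1\mp\g)\varrho_\pm$. As in Lemma \ref{Lzone}, the transport, reflection and viscous terms yield $c\mathcal G$ for large $t$. By \eqref{P}, the source terms contribute at most
\[
\big(\vartheta+C\tau^{-1/2}\big)\mathcal G+C_\vartheta\big[(\|\varrho\|_\infty+\tau^{-1/2})\E+\D+\tau^{-3/2}\big].
\]
Hence, for large $t$,
\begin{equation}\label{V}
\mathcal V'+c\mathcal G\le C(\|\varrho\|_\infty+\tau^{-1/2})\E+C\tau^{-5/4}(1+\mathcal V).
\end{equation}
By \eqref{rho} and \eqref{P},
\begin{equation}\label{ac}
\|(w_+,w_-)\|^2+\|\pi\psi\|_1\le C(\mathcal G+\tau^{-1}).
\end{equation}

\textbf{Step 2. The entropy component.} We have $c_pz=(c_pk-\eta)/\Theta+\tilde\ell$. Together with \eqref{rate1}, this gives
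\[
G_1=a\Big(\frac k\Theta\Big)_x+\frac a{c_p}\pi_x+\frac{U\pi}\gamma-\frac{\pi\psi}{c_p}+O_{L^2}(\tau^{-5/4}).
\]
Let $\hat\K=\K+a\psi/c_p+U\Psi/\gamma$. Since $\Psi_t=f-\pi$ and $\|f\|\le C\tau^{-3/4}$,
\[
\hat\K_x=k+O_{L^2}(\tau^{-3/4}),\qquad
\hat\K_t=\Big(\frac a\Theta\hat\K_x+O_{L^2}(\tau^{-3/4})\Big)_x-\frac{\pi\psi}{c_p}+O_{L^2}(\tau^{-5/4}).
\]
Multiplying by $\hat\K$ and using \eqref{ac}, we get
\begin{equation}\label{Kh}
\frac d{dt}\|\hat\K\|^2+c\|\hat\K_x\|^2\le C\|\hat\K\|_\infty(\mathcal G+\tau^{-1})+C\tau^{-5/4}(1+\|\hat\K\|^2).
\end{equation}

\textbf{Step 3.} Put $\mathcal G_1=\mathcal G+\|\hat\K_x\|^2$, so that $\E\le C(\mathcal G_1+\tau^{-1})$. By \eqref{pre}, $\hat\K$ is bounded and $\|\varrho\|_\infty\to0$. Add a small multiple $\vartheta$ of \eqref{Kh} to \eqref{V}. For $\mathcal V_1=\mathcal V+\vartheta\|\hat\K\|^2$ and large $t$ we obtain
\[
\mathcal V_1'+c\mathcal G_1\le C\tau^{-1}\|(\varrho,\hat\K)\|_\infty+C\tau^{-5/4}(1+\mathcal V_1).
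\]
The first term on the right is at most $C\tau^{-1}(\mathcal V_1\mathcal G_1)^{1/4}\le\frac c2\mathcal G_1+C\tau^{-4/3}\mathcal V_1^{1/3}$. By Gronwall's inequality, $\mathcal V_1$ is bounded and $\mathcal G_1$ is integrable. Both assertions follow, since $\lambda^{1/2}(\rho_+^*+\rho_-^*)=2\mathfrak aP$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T3}]
Proposition \ref{Pzero} and Lemma \ref{Lreg} with $s=1$ give \eqref{rate2}.

Let $\delta>0$, so that $\mathfrak a>0$. By \eqref{P} and Proposition \ref{Pzero}, $\|\Psi\|\approx\ln^{1/2}t$ for large $t$. On $J=\{|x-\lambda_+\tau|\le A\lambda_+\sqrt\tau\}$ we have, for $\tau\ge A^2$,
\[
d_J(P)^2=\lambda_+\,d_{[-A,A]}(H_1)^2=\lambda_+\ln A+O(1).
\]
Fix $A$ large, and apply \eqref{poin} to $\Psi$ and $\mathfrak aP$. This gives $\|\psi\|_{L^2(J)}\ge c\tau^{-1/2}$, and hence $\|\psi\|_\infty\ge c\tau^{-3/4}$. Finally $\|\psi_x\|\ge\|\psi\|_\infty^2/\|\psi\|\ge c\tau^{-1}$.
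\end{proof}

\end{document}
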